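\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Hodge}{{*}}
\newcommand{\omu}{\overline\mu}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
  \LARGE\bfseries Completeness and the Gibbons-Hawking Ansatz
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  By work of Bielawski and Swann, every complete hyperKähler
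  four-manifold with a tri-Hamiltonian circle action comes from the
  Gibbons-Hawking Ansatz with finitely or infinitely many centres.  We
  give a short proof that needs neither the Schoen-Yau theorem on
  conformal immersions nor the Martin boundary.  The main step is to
  show that a flat metric \(g_0\) on a three-manifold is complete
  whenever \(Vg_0\) is complete for some positive superharmonic
  function~\(V\).  This follows from one second variation and Morrey's
  inequality.  We also give a brief derivation of Swann's link between
  twists and modifications.
\end{abstract}

\begin{center}
  \begin{minipage}{0.8\linewidth}
    \small\tableofcontents
  \end{minipage}
\end{center}

\section{Introduction}

A hyperKähler four-manifold with a tri-Hamiltonian circle action is
described locally by a positive harmonic function~\(V\) of the three
components of the moment map.  Functions defined on all of~\(\bR^3\),
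apart from suitable poles, give the complete metrics of Gibbons and
Hawking~\cite{GH}, of Hawking~\cite{Hawking} and of Anderson,
Kronheimer and LeBrun~\cite{AKL}.  Bielawski~\cite{Bielawski} proved
that there are no other complete examples of finite topological type,
and Swann \cite[Theorem~3.1]{Swann} removed the topological
hypothesis.  Swann's theorem identifies the ingredients of his general
modification construction, and underlies the classification of
complete hypertoric manifolds by Dancer and Swann~\cite{DS}.

The difficulty is to prove that the moment map identifies the orbit
space with~\(\bR^3\).  Both Bielawski and Swann first build a complete
conformally flat metric of non-negative scalar curvature.  They then
apply a theorem of Schoen and Yau \cite[Theorem~VI.3.5]{SY} to see that
the orbit space embeds in~\(\bR^3\) with boundary of capacity zero.
This is a deep result, related to the positive mass theorem;
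see~\cite{LUY} for the completion of its proof in general.  Further
potential theory, in Swann's case the Martin representation, is needed
to show that the boundary is empty.

Streets and Ustinovskiy~\cite{SU} met the same problem for generalised
Kähler solitons.  They single out completeness of the background metric
on the orbit space as the key point.  They prove it for finite
topological type, using the Cheng-Yau gradient estimate together with
ideas of Schoen and Yau.  Kalafat and Sawon~\cite{KS} give a short
argument for simply-connected hyperKähler manifolds.  However, they
regard \(V\) as a function on~\(\bR^3\) from the outset and take the
lift of a Euclidean segment to have finite length, and these are the
points at issue.

The aim of this paper is to prove Swann's theorem in full by elementary
means.  The orbit space carries a flat metric~\(g_0\), pulled back
from~\(\bR^3\), and the metric \(Vg_0\) is complete.  We pass from
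\(Vg_0\) to \(g_0\) through the intermediate metric~\(V^{1/2}g_0\).
Once \(g_0\) is known to be complete, the moment map is a covering
of~\(\bR^3\), so injectivity and surjectivity are obtained together.

The theorem is stated in \S\ref{sec:four}, and the completeness result
is proved in \S\ref{sec:flat}.  The use of the second variation to
establish completeness of a conformal metric goes back to
Fischer-Colbrie~\cite{FC}, and our handling of the resulting inequality
is of the kind found in Catino, Mastrolia and Roncoroni~\cite{CMR} and
Catino, Mastrolia and Monticelli \cite[\S3]{CMM}.  What appears to be
new is the choice of the intermediate metric, which is close enough to
\(Vg_0\) for that method and close enough to \(g_0\) for Morrey's
inequality.  In \S\ref{sec:class} we treat the fixed points and deduce
the classification.  Apart from the existence of the model metrics,
these sections use only textbook Riemannian geometry and analysis.
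Finally, \S\ref{sec:twist} condenses the computations
of~\cite{Swann} that relate twists to modifications; it is not needed
for the classification.

\section{HyperKähler metrics with circle symmetry}
\label{sec:four}

Let \((M,g,I,J,K)\) be a connected hyperKähler manifold, with Kähler
forms \(\omega_A=g(A\cdot,\cdot)\) for \(A=I,J,K\).  Let \(X\) generate
an effective circle action of period~\(2\pi\) that preserves this
structure.  Put \(\alpha_0=X^\flat\) and \(\alpha_A=X\hook\omega_A\),
and abbreviate \(\alpha_J\wedge\alpha_K\) to \(\alpha_{JK}\), and so on.
The action is \emph{tri-Hamiltonian} if \(\alpha_A=d\mu_A\) for some
map \(\mu=(\mu_I,\mu_J,\mu_K)\colon M\to\bR^3\).  This moment map is
invariant, since \(\alpha_A(X)=0\).  We write \(M^X\) for the zero set
of~\(X\) and \(M'=M\setminus M^X\).

Now take \(\dim M=4\).  On \(M'\), set \(V=\norm X^{-2}\) and
\(\beta=V\alpha_0\).  The vectors \(X,IX,JX,KX\) form an orthogonal
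frame, so \(\mu\) is a submersion there and
\begin{equation}
  \label{eq:GH}
  g=V^{-1}\beta^2+V(\alpha_I^2+\alpha_J^2+\alpha_K^2),\qquad
  \omega_I=\beta\wedge\alpha_I+V\alpha_{JK},
\end{equation}
with \(\omega_J\) and \(\omega_K\) given by cyclic permutation.  The
three forms \(\omega_A\) are closed exactly when
\begin{equation}
  \label{eq:monopole}
  d\beta=-\Hodge_3dV,
\end{equation}
where \(\Hodge_3\alpha_I=\alpha_{JK}\), cyclically.  Hence \(V\) is
locally a harmonic function of~\(\mu\).

Conversely, let \(Q\subset\bR^3\) be closed and discrete, let
\(c\geqslant0\), and suppose that
\begin{equation}
  \label{eq:V}
  V(x)=c+\frac12\sum_{q\in Q}\frac1{\norm{x-q}}
\end{equation}
is finite and positive on \(\bR^3\setminus Q\).  There is a circle
bundle over \(\bR^3\setminus Q\) with a connection~\(\beta\)
satisfying~\eqref{eq:monopole}.  Adding one point over each \(q\in Q\)
extends \eqref{eq:GH} to a complete hyperKähler manifold~\(M_V\),
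see~\cite{GH,Hawking,AKL}.  For \(c=0\) this is a Gibbons-Hawking
metric when \(Q\) is finite, and an Anderson-Kronheimer-LeBrun metric
when \(Q\) is infinite.  For \(c>0\) it is a Taub-NUT deformation; as
usual we include the case \(Q=\varnothing\), which is flat
\(S^1\times\bR^3\).

\begin{theorem}[Bielawski, Swann]
  \label{thm:main}
  Let \(M\) be a complete connected hyperKähler manifold of dimension
  four, and suppose that the circle acts on~\(M\) in an effective
  tri-Hamiltonian way.  Then \(\mu\) induces a homeomorphism
  \(M/S^1\to\bR^3\), the function \(V\) has the form~\eqref{eq:V} with
  \(Q=\mu(M^X)\), and there is an equivariant tri-holomorphic isometry
  \(M\to M_V\).
\end{theorem}

\begin{corollary}
  The moment map of such a manifold is onto, and each of its fibres is
  a single orbit. \qed
\end{corollary}

\section{Completeness of flat metrics}
\label{sec:flat}

The global content of Theorem~\ref{thm:main} lies in the following
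statement.  Norms, gradients and the Laplacian
\(\Delta=\sum_i\partial_i^2\) in this section refer to~\(g_0\).

\begin{proposition}
  \label{prop:flat}
  Let \((N,g_0)\) be a connected flat three-manifold and let \(V\) be a
  smooth positive function on~\(N\) with \(\Delta V\leqslant0\).  If
  \(Vg_0\) is complete, then so is~\(g_0\).
\end{proposition}

Replacing \(V\) by \(V+1\) preserves the hypotheses, so we may assume
that \(u=V^{1/4}\geqslant1\).  The inequality \(\Delta u^4\leqslant0\)
reads
\begin{equation}
  \label{eq:u}
  u\,\Delta u\leqslant-3\norm{\nabla u}^2.
\end{equation}
For \(j=0,1,2\), let \(g_j=u^{2j}g_0\), which has line element
\(u^j\,ds\).  Let \(r_j\) be the \(g_j\)-distance from a fixed point
\(o\in N\).  We are given that \(g_2\) is complete, and will deduce the
same first for \(g_1\) and then for~\(g_0\).

\begin{lemma}
  \label{lem:variation}
  Let \(\gamma\colon[0,L]\to N\) be a minimising geodesic of~\(g_1\),
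  parametrised by \(g_0\)-arc length.  Then for \(0<\varepsilon<L\),
  \begin{equation*}
    \int_\varepsilon^Lu(\gamma(s))^2\,ds
    \leqslant\frac{9L^2}\varepsilon\,u(\gamma(\varepsilon))^2.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let \(e_1,e_2,e_3\) be a \(g_0\)-parallel orthonormal frame
  along~\(\gamma\), and let \(\varphi\) be a continuous, piecewise
  smooth function on \([0,L]\) that vanishes at both ends.  For
  small~\(t\), the expression \(\gamma+t\varphi e_i\) in Euclidean
  charts defines a curve with the same end points as~\(\gamma\).  Its
  \(g_1\)-length is
  \begin{equation*}
    \int_0^Lu(\gamma+t\varphi e_i)\,
    \norm{\dot\gamma+t\dot\varphi e_i}\,ds.
  \end{equation*}
  This is least at \(t=0\).  Its second derivative there is the
  integral of
  \(\varphi^2\partial_i^2u
  +2\varphi\dot\varphi\,\dot\gamma_i\,\partial_iu
  +u\dot\varphi^2(1-\dot\gamma_i^2)\),
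  where \(\dot\gamma_i=g_0(\dot\gamma,e_i)\).  Summing over~\(i\) gives
  \begin{equation*}
    0\leqslant\int_0^L\bigl(\varphi^2\Delta u
    +2\varphi\dot\varphi\,\dot u+2u\dot\varphi^2\bigr)\,ds.
  \end{equation*}

  Take \(\varphi=u^{1/2}\psi\), where \(\psi(0)=\psi(L)=0\),
  \(\psi(\varepsilon)=1\), and \(\psi\) is linear on
  \([0,\varepsilon]\) and on \([\varepsilon,L]\).  Put
  \(\xi=\dot u\psi\) and \(\zeta=u\dot\psi\).  By~\eqref{eq:u} the
  first term of the integrand is at most \(-3\xi^2\).  The other two
  are \(\xi^2+2\xi\zeta\) and \(\frac12(\xi+2\zeta)^2\).  So the
  integrand is at most
  \begin{equation*}
    -\tfrac32\xi^2+4\xi\zeta+2\zeta^2
    =3(2\xi\zeta+\zeta^2)-\tfrac13\zeta^2-\tfrac16(3\xi+2\zeta)^2.
  \end{equation*}
  On each of the two subintervals, \(2\xi\zeta+\zeta^2\) is the
  derivative of \(u^2\psi\dot\psi\).  Therefore
  \begin{equation*}
    \frac1{(L-\varepsilon)^2}\int_\varepsilon^Lu^2\,ds
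    \leqslant\int_0^L\zeta^2\,ds
    \leqslant9\int_0^L(2\xi\zeta+\zeta^2)\,ds
    =9u(\gamma(\varepsilon))^2
    \Bigl(\frac1\varepsilon+\frac1{L-\varepsilon}\Bigr).
  \end{equation*}
  Multiplying by \((L-\varepsilon)^2\) gives the result.
\end{proof}

\begin{lemma}
  \label{lem:middle}
  The metric \(g_1\) is complete.
\end{lemma}

\begin{proof}
  Choose \(\varepsilon>0\) so that \(\{r_0\leqslant\varepsilon\}\) is
  compact, and let \(C\) be the maximum of \(u^2\) on this set.  Given
  \(x\ne o\), put \(T=r_2(x)\).  Among the curves from \(o\) to the set
  \(\{r_2=T\}\) there is one, \(\gamma\), of least \(g_1\)-length.
  Indeed, stopping each curve when it first meets this set confines it
  to the compact ball \(\{r_2\leqslant T\}\), where the Arzelà-Ascoli
  theorem applies.

  The curve \(\gamma\) is a minimising geodesic of~\(g_1\), of
  \(g_1\)-length at most \(r_1(x)\).  As \(u\geqslant1\), its
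  \(g_0\)-length~\(L\) is also at most \(r_1(x)\).  Its \(g_2\)-length
  is at least~\(T\), so Lemma~\ref{lem:variation} gives
  \begin{equation*}
    r_2(x)\leqslant\int_0^Lu^2\,ds
    \leqslant C\varepsilon+\frac{9C}\varepsilon\,r_1(x)^2.
  \end{equation*}
  (When \(L\leqslant\varepsilon\) the first term suffices.)  Thus
  \(g_1\)-bounded sets are \(g_2\)-bounded, and so relatively compact.
\end{proof}

For the second step we use Morrey's inequality \cite[Chapter~7]{GT} in
the following form.  There is a constant \(C_0\) such that
\begin{equation}
  \label{eq:Morrey}
  \osc_{B_t}\phi\leqslant
  C_0\Bigl(t\int_{B_t}\norm{\nabla\phi}^4\Bigr)^{1/4}
\end{equation}
for each Lipschitz function \(\phi\) on a ball \(B_t\subset\bR^3\) of
radius~\(t\).

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
  Let \(B_R\subset T_oN\) be the largest open ball about the origin on
  which the exponential map \(\exp\) of~\(g_0\) is defined.  Suppose
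  that \(R<\infty\).  Since \(g_0\) is flat, \(\exp\colon B_R\to N\) is
  a local isometry.  Hence \(V\circ\exp\) is superharmonic, and
  \(\phi=r_1\circ\exp\) is locally Lipschitz with
  \(\norm{\nabla\phi}\leqslant u\circ\exp\) almost everywhere.  For
  each \(t<R\), the mean value inequality gives
  \begin{equation*}
    \int_{B_t}\norm{\nabla\phi}^4
    \leqslant\int_{B_t}V\circ\exp
    \leqslant V(o)\vol(B_R).
  \end{equation*}
  By~\eqref{eq:Morrey}, \(\phi\) is bounded on~\(B_R\).  By
  Lemma~\ref{lem:middle}, \(\exp(B_R)\) then lies in a compact subset
  of~\(N\).  The unit speed geodesics from~\(o\) may therefore all be
  continued for a uniform time beyond~\(R\), contrary to the choice
  of~\(R\).  So \(R=\infty\), and \(g_0\) is complete by the Hopf-Rinow
  theorem.
\end{proof}

\section{The classification}
\label{sec:class}

Let \(M\) be as in Theorem~\ref{thm:main}.  Put \(N=M/S^1\) and
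\(N'=M'/S^1\), and let \(\omu\colon N\to\bR^3\) be the map induced
by~\(\mu\).  The local facts that we need are known from
\cite[\S5]{Bielawski} and \cite[\S3]{Swann}; here is a direct proof.

\begin{lemma}
  \label{lem:local}
  The action is free on~\(M'\), the set \(M^X\) is discrete, and
  \(\omu\) is a local homeomorphism.  For each \(p\in M^X\) we have
  \begin{equation}
    \label{eq:pole}
    \lim_{x\to p}2\norm{\mu(x)-\mu(p)}\,V(x)=1.
  \end{equation}
\end{lemma}

\begin{proof}
  An isometry of~\(M\) is determined by its value and derivative at one
  point.  An element of the circle that fixes a point of~\(M'\) also
  fixes the frame \(X,IX,JX,KX\) there, so it is trivial.  Thus the
  action on~\(M'\) is free and \(\omu\) is a local diffeomorphism
  on~\(N'\).

  Let \(p\in M^X\), and translate so that \(\mu(p)=0\).  The
  endomorphism \(S=(\nabla X)_p\) is skew and commutes with \(I,J,K\),
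  so \(S^2=-k^2\) for some \(k\geqslant0\).  The circle acts faithfully
  on \(T_pM\) by \(e^{tS}\), so \(k=1\).  The Hessian of \(\mu_A\)
  at~\(p\) is \(g(AS\cdot,\cdot)\).  At the point \(\exp_pv\) we
  therefore have
  \begin{equation*}
    \norm X^2=\norm v^2+O(\norm v^3),\qquad
    \mu_A=-\tfrac12g(Sv,Av)+O(\norm v^3).
  \end{equation*}
  Since \(Sv\) is orthogonal to~\(v\), it lies in the span of
  \(Iv,Jv,Kv\).  So \(\sum_Ag(Sv,Av)^2=\norm v^4\) and
  \(\norm\mu=\frac12\norm v^2+O(\norm v^3)\).  This
  proves~\eqref{eq:pole}, and shows that in a small closed geodesic
  ball~\(U\) about~\(p\), each of \(X\) and \(\mu\) vanishes only
  at~\(p\).

  Let \(\delta=\min_{\partial U}\norm\mu\) and
  \(D=\{x\in U:\norm{\mu(x)}<\delta\}/S^1\).  Then \(D\) is open
  in~\(N\) and \(\omu\colon D\to B_\delta\) is proper.  Its restriction
  \(D\setminus\{p\}\to B_\delta\setminus\{0\}\) is a proper local
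  diffeomorphism, hence a covering.  This covering is trivial, as the
  base is simply-connected.  By properness each sheet accumulates
  at~\(p\).  But \(p\) has a connected punctured neighbourhood
  in~\(D\), namely the image of a small punctured geodesic ball, so
  there is only one sheet.  Thus \(\omu\colon D\to B_\delta\) is a
  proper continuous bijection, and so a homeomorphism.
\end{proof}

Using \(\omu\) for charts makes \(N\) a smooth connected
three-manifold, with flat metric \(g_0=\omu^*g_{\bR^3}\).  The function
\(V\) is harmonic on~\(N'\) and tends to infinity at the points
\(p_1,p_2,\dots\) of the closed discrete set \(N\setminus N'\).  As
in~\cite{Bielawski}, we alter \(V\) near these points, but in our case
it is enough to truncate it.

\begin{lemma}
  \label{lem:complete}
  The flat metric \(g_0\) on \(N\) is complete.
\end{lemma}

\begin{proof}
  The distance in~\(M\) from a fixed orbit descends to a continuous
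  function \(\rho\) on~\(N\), which is proper because \(M\) is
  complete.  By~\eqref{eq:GH}, the map \(M'\to(N',Vg_0)\) is a
  Riemannian submersion, so \(\lvert d\rho\rvert\leqslant V^{1/2}ds\)
  along curves in~\(N'\).

  Choose disjoint closed Euclidean balls \(D_k\subset N\), centred at
  the~\(p_k\), with \(\osc_{D_k}\rho\leqslant2^{-k}\).  They form a
  locally finite family, since \(\rho\) is proper.  Let \(\chi_k\) be a
  smooth concave non-decreasing function on \((0,\infty)\) that is
  eventually constant and has \(\chi_k(t)=t\) for
  \(t\leqslant1+\max_{\partial D_k}V\).  Define \(\hat V=\chi_k(V)\) on
  each~\(D_k\) and \(\hat V=V\) elsewhere.  Then \(\hat V\) is constant
  near each~\(p_k\), and is smooth and positive on all of~\(N\).  It is
  superharmonic, because
  \(\Delta\chi_k(V)=\chi_k''(V)\norm{\nabla V}^2\leqslant0\).

  Consider a curve from \(x\) to~\(y\) of length~\(\ell\) for
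  \(\hat Vg_0\).  Along it, \(\rho\) takes every value between
  \(\rho(x)\) and~\(\rho(y)\).  The values taken in \(\bigcup_kD_k\)
  form a set of measure at most \(\sum_k2^{-k}\leqslant1\).  Those
  taken elsewhere form a set of measure at most~\(\ell\).  Hence
  \(\lvert\rho(x)-\rho(y)\rvert\leqslant1+\ell\).  As \(\rho\) is
  proper, \(\hat Vg_0\) is complete, and Proposition~\ref{prop:flat}
  applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:complete}, the map \(\omu\colon N\to\bR^3\) is a
  local isometry from a complete connected manifold.  It is thus a
  covering, and so a homeomorphism.  In particular,
  \(Q=\mu(M^X)=\{q_1,q_2,\dots\}\) is closed and discrete, and \(V\) is
  a positive harmonic function on \(\bR^3\setminus Q\).

  The form of \(V\) now follows by a standard argument, see
  \cite[Chapter~3]{ABR} and \cite[Proposition~2.4]{KS}.  Put
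  \begin{equation*}
    V_n(x)=V(x)-\frac12\sum_{k\leqslant n}\frac1{\norm{x-q_k}}.
  \end{equation*}
  By~\eqref{eq:pole}, the singularity of \(V_n\) at \(q_k\) for
  \(k\leqslant n\) is \(o(1/\norm{x-q_k})\), so it is removable.  At
  the other points of~\(Q\) the function \(V_n\) tends to \(+\infty\),
  and its lower limit at infinity is non-negative.  The minimum
  principle gives \(V_n\geqslant0\).  The \(V_n\) decrease, and on any
  given ball they are eventually harmonic.  By Harnack's theorem their
  limit is a non-negative harmonic function on~\(\bR^3\), and by
  Liouville's theorem it is a constant \(c\geqslant0\).  This
  proves~\eqref{eq:V}.

  Now \(M'\) and \(M_V'\) are circle bundles over the simply-connected
  space \(\bR^3\setminus Q\), and by~\eqref{eq:monopole} their
  connections have the same curvature.  So they are isomorphic as
  bundles with connection, and by~\eqref{eq:GH} the isomorphism is a
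  tri-holomorphic isometry.  Deleting a closed discrete set from a
  four-manifold does not change distances, so \(M\) and \(M_V\) are the
  metric completions of \(M'\) and~\(M_V'\).  The isomorphism therefore
  extends to an isometry \(M\to M_V\), which is smooth by the
  Myers-Steenrod theorem.
\end{proof}

\section{Twists and modifications}
\label{sec:twist}

Theorem~\ref{thm:main} says that the four-manifolds available for the
general modification of~\cite{Swann} are exactly the~\(M_V\).  We close
by recovering \cite[Theorems~4.3 and~5.1]{Swann}, which compare that
construction with twists.  The computations are essentially Swann's.
They become shorter when carried out on the twist bundle, where both
constructions take the form~\eqref{eq:GH}.

Let \(M\) be connected and hyperKähler, of any dimension, and let
\(X\not\equiv0\) be a tri-holomorphic Killing field.  Let \(P\to M\) be
a circle bundle with generator~\(Z\), connection~\(\theta\) and
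curvature~\(F\).  Suppose that \(da=-X\hook F\) for a nowhere zero
function~\(a\), and put \(X'=\widetilde X+aZ\), where \(\widetilde X\)
is the horizontal lift.  The \emph{twist} is \(W=P/\langle X'\rangle\),
assumed smooth, and invariant tensors are carried from \(M\) to~\(W\)
through \(\ker\theta\).  An \emph{elementary deformation} of~\(g\) is a
non-degenerate metric
\begin{equation*}
  \tilde g=fg+h(\alpha_0^2+\alpha_I^2+\alpha_J^2+\alpha_K^2)
\end{equation*}
with \(f\) and \(h\) invariant functions.  Its first fundamental form
is \(\tilde\omega_I=f\omega_I+h(\alpha_{0I}+\alpha_{JK})\).  The
corresponding form on~\(W\) pulls back to the form on~\(P\) that agrees
with \(\tilde\omega_I\) on \(\ker\theta\) and is annihilated by~\(X'\).
This is \(\tilde\omega_I-a^{-1}\theta\wedge(X\hook\tilde\omega_I)\),
that is
\begin{equation}
  \label{eq:twist}
  f\omega_I+\eta\wedge\alpha_I+h\alpha_{JK},\qquad
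  \eta=h\alpha_0-a^{-1}(f+h\norm X^2)\,\theta.
\end{equation}
The other two forms are obtained cyclically.

\begin{theorem}[Swann]
  If \(X\) generates a tri-Hamiltonian circle action, then over
  \(\mu^{-1}(\bR^3\setminus Q)\) the modification of \(M\) by \(M_V\)
  is the twist of the elementary deformation with \(f=1\) and
  \(h=V(\mu)\), by the data
  \begin{equation*}
    F=-\bigl(\Hodge_3dh+d(h\alpha_0)\bigr),\qquad a=-(1+h\norm X^2).
  \end{equation*}
\end{theorem}

\begin{proof}
  Let \(X_V\) and \(\mu_V\) be the generator and moment map on~\(M_V\).
  By definition the modification is the quotient of
  \(\{\mu=\mu_V\}\subset M\times M_V\) by \(X'=X-X_V\).  Over the given
  set, this level set is a circle bundle~\(P\) with \(Z=X_V\).
  By~\eqref{eq:GH}, the first Kähler form of the quotient pulls back to
  \(\omega_I+\beta\wedge\alpha_I+h\alpha_{JK}\), where \(\beta\) comes
  from~\(M_V\).  The connection \(\theta=\beta-h\alpha_0\) has the
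  stated curvature by~\eqref{eq:monopole}, and \(\theta(X')=a\).  With
  these choices \(\eta=\beta\).  So the Kähler forms are those
  in~\eqref{eq:twist}, and they determine the metric.
\end{proof}

\begin{theorem}[Swann]
  Suppose that \(\dim M>4\).  The twist of \(\tilde g\) is
  pseudo-hyperKähler if and only if \(f\) is constant and, after
  scaling so that \(f=1\), we have on~\(M'\) that
  \(dh\in\langle\alpha_I,\alpha_J,\alpha_K\rangle\) and
  \begin{equation*}
    a=\lambda(1+h\norm X^2),\qquad
    F=\lambda\bigl(d(h\alpha_0)+\Hodge_3dh\bigr)
  \end{equation*}
  for a constant \(\lambda\ne0\).  The condition \(dF=0\) then says
  that \(d\Hodge_3dh=0\).
\end{theorem}

\begin{proof}
  By Hitchin's lemma \cite[Lemma~6.8]{Hitchin}, the twist is
  pseudo-hyperKähler exactly when its three fundamental forms are
  closed.  It is enough to work over the dense connected set~\(M'\).
  As \(d\alpha_A=0\), the condition is
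  \begin{equation*}
    df\wedge\omega_I+d\eta\wedge\alpha_I+dh\wedge\alpha_{JK}=0,
  \end{equation*}
  together with its cyclic permutations.  On
  \(\ker\alpha_I\cap\ker\alpha_J\) only the first term survives, and
  \(\omega_I\) has rank at least four there.  So
  \(df\in\langle\alpha_I,\alpha_J\rangle\), and by cyclic symmetry
  \(df=0\).  Scale so that \(f=1\).  Wedging with \(\alpha_I\) shows
  that \(dh\in\langle\alpha_I,\alpha_J,\alpha_K\rangle\).  The
  equations now read \((d\eta+\Hodge_3dh)\wedge\alpha_A=0\) for all
  three~\(A\), which means \(d\eta=-\Hodge_3dh\).  Contracting
  with~\(Z\) shows that \(\eta(Z)=-(1+h\norm X^2)/a\) is constant.  It
  is non-zero, as \(\tilde g\) is non-degenerate; call it
  \(-1/\lambda\).  Then \(\eta=h\alpha_0-\theta/\lambda\), and
  \(d\eta=-\Hodge_3dh\) is the formula for~\(F\).  Conversely, the
  stated data give \(d\eta=-\Hodge_3dh\), so the three forms are
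  closed.
\end{proof}

\end{document}
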